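\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On Discouragement in Tug-of-War Contests\\ without the Markov Restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the subgame-perfect equilibria of the tug-of-war, a contest that has so far been solved in Markov strategies. We establish a necessary and sufficient condition for its discouragement effect: The ratio of the players' prizes must reach an explicit threshold, which is about 19.6 for the lottery success function. At or above the threshold, the stronger player keeps nearly her whole prize in every equilibrium of a long contest. Below it, a folk theorem holds, so the weaker player can win and rent can be almost fully dissipated. We also compute the stronger player's worst equilibrium payoff at each distance from victory. As an extension, we show that Hammond's tug-of-war on the integers, whose stationary equilibria require nearly equal prizes, has an equilibrium for every pair of prizes.

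\medskip
\noindent\textbf{Keywords:} tug-of-war, discouragement effect, subgame perfection, folk theorem

\noindent\textbf{JEL Classification Codes:} C72, C73, D74.
\end{abstract}

\section{Introduction}

Many rivalries end only when one side has pulled far enough ahead. Until then, any gain can be undone by the next loss, and no deadline forces a result.

A front line moves back and forth until one army reaches the other's capital. Two firms trade technological leads until one of them is so far in front that its rival leaves the market. An advantage set in tennis goes on until a player is two games clear. In each case the parties can return to the same position many times, and they remember how they got there.

The standard model of such rivalries is the tug-of-war of \citet{HV}. Its best-known lesson is the discouragement effect \citep{Konrad}: A player who is behind, or who values victory less, stops trying, and her rival wins cheaply. The effect can be extreme. \citet{H22} studies the game on the integers with lottery battles and proves that stationary equilibria exist exactly when the prize ratio lies in a certain interval around one. Numerically, this interval extends about $0.01\%$ to either side. He also describes how, on long finite boards, dominance passes from one player to the other as the ratio crosses it.

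These conclusions concern Markov equilibria, in which effort depends only on the current position. The restriction has content, because a game with cycles cannot be solved by backward induction. To our knowledge, two questions have remained open. Which outcomes of a long tug-of-war are subgame perfect? And does the game on the integers have any equilibrium when the prize ratio lies outside Hammond's interval?

In this paper, we answer both questions for concave homogeneous success functions. Let $\gamma(x)$ be the probability of winning a battle by spending $x$ times as much as the opponent, and let $\lambda\le1$ be the ratio of the smaller prize to the larger. When past efforts are observed, the answer to the first question turns on the number
\begin{equation}\label{eq:crit}
\lambda_c:=\max_{x\ge1}\ \frac{1-2\sqrt{\gamma(x)\,[1-\gamma(x)]}}{x}.
\end{equation}
For the lottery, $1/\lambda_c\approx19.6$.

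We first show that discouragement prevails in every equilibrium, pure or mixed, if $\lambda\le\lambda_c$ (Theorem~\ref{thm:disc}). The stronger player obtains her whole prize, up to a loss that is exponentially small in the weaker player's distance from victory. The reason is that the weaker player cannot be induced to spend more than she can later be repaid. This bound on her effort is tight near the stronger player's finish line, and it propagates across the board.

We then show that the propagation stops if $\lambda>\lambda_c$. In a long contest, every feasible and individually rational payoff vector is then close to the payoff of a pure-strategy equilibrium (Theorem~\ref{thm:folk}). A lottery player whose prize is nineteen times smaller than her rival's can win with probability close to one. The same analysis gives the exact limit of the stronger player's worst payoff at each distance from victory (Theorem~\ref{thm:worst}). With lottery battles and equal prizes, even a player who needs just one more win can be held to almost nothing.

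Finally, we turn to the integers, where there is no finish line. Equilibria exist for every pair of prizes (Theorem~\ref{thm:line}). Either player can be the near-certain winner, or both can be left with almost no rent. These equilibria depend only on who won the past battles, so they do not require efforts to be observed.

\paragraph{Related literature}

\citet{HV} analyze stationary equilibria of a tug-of-war in which battles are Poisson discovery races. \citet{KK} and \citet{AM} use all-pay auctions instead. Our battles follow the later work with noisy success functions: \citet{KST} treat the Tullock case, and \citet{ET} treat a more general class. \citet{H22,H25} classifies the stationary equilibria on the integers for arbitrary prizes. All of these studies take Markov equilibrium as their solution concept. Races of bounded length, such as that of \citet{KP}, are solved backward and do not raise our question.

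\citet{DFLW} prove that, with equal prizes, the symmetric Markov equilibrium of the tug-of-war leaves a share of the rent undissipated however large the margin. They also show that a different rule, which requires a long run of consecutive wins, dissipates almost all of it. Theorem~\ref{thm:folk} shows that their bound does not extend to the other equilibria of the tug-of-war. Our proof of Theorem~\ref{thm:line} uses their consecutive-win contest as one phase of an equilibrium, together with their recursion for the ratio of winning values. The stationary phases of our equilibria follow the edge-by-edge recursion of \citet{H22,H25}.

We enforce behavior through penal codes and promised continuation payoffs, as in \citet{Abreu} and \citet{APS}. Folk theorems for stochastic games \citep{Dutta} assume that long-run feasible and minmax payoffs do not depend on the state, which fails when there are two absorbing finish lines. Here the threshold \eqref{eq:crit} determines how far the influence of a finish line extends.

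\section{Model}

Players $A$ and $B$ are risk neutral and value victory at $v_A\ge v_B>0$. We call $A$ the stronger player, write $\lambda:=v_B/v_A$, and denote the opponent of $\ell$ by $-\ell$. There is no discounting.

\subsection{Component Battles}

In each battle the players simultaneously choose efforts $e_A,e_B\ge0$, and each pays her own effort. Player $\ell$ wins the battle with probability $\gamma(e_\ell/e_{-\ell})$, where $0/0:=1$ and $e/0:=\infty$ for $e>0$.

\begin{assumption}[Concave Homogeneous Success Function]\label{as}
The function $\gamma:[0,\infty]\to[0,1]$ is continuous, with $\gamma(0)=0$ and $\gamma(x)+\gamma(1/x)=1$. On $(0,\infty)$ it has a continuous, positive and strictly decreasing derivative.
\end{assumption}

We maintain Assumption~\ref{as} throughout. It covers the Tullock function $\gamma(x)=x^r/(1+x^r)$ for $r\in(0,1]$. The case $r=1$ is the \emph{lottery}.

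A player's \emph{winning value} in a battle is her continuation payoff after a win minus that after a loss. Let $\phi(\theta):=\gamma(\theta)-\theta\gamma'(\theta)$.

\begin{lemma}[\citealp{MY}]\label{lem:single}
A battle with fixed winning values $\Delta,\Delta'>0$ has a Nash equilibrium with positive efforts. In it, the players' payoffs exceed their continuation payoffs after a loss by $\phi(\Delta/\Delta')\Delta$ and $\phi(\Delta'/\Delta)\Delta'$, respectively.
\end{lemma}

\subsection{Contest Architecture}

A player's \emph{lead} is the number of battles she has won minus the number she has lost. The contest is specified by two positive integers $N_A$ and $N_B$. It ends when the lead of some player $\ell$ reaches $N_\ell$, and that player receives $v_\ell$. If play goes on forever, no prize is paid. A player's payoff is her prize, if any, less the sum of her efforts. We call $N_\ell$ minus $\ell$'s lead her \emph{distance} from victory.

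A history lists the past efforts and battle outcomes. A strategy assigns a possibly random effort to each history, and \emph{equilibrium} means subgame-perfect equilibrium. We write $V_\ell(h)$ for $\ell$'s equilibrium continuation payoff at history $h$, and $V_\ell^0$ for her payoff at the start. An equilibrium always exists (Appendix~\ref{app:verify}).

A player can secure zero by never exerting effort, and at most one player wins. Hence the vector $(V_A(h)/v_A,\,V_B(h)/v_B)$ always lies in the triangle
\[
\mathcal T:=\{(m,n):m\ge0,\ n\ge0,\ m+n\le1\}.
\]

\section{Analysis: Discouragement in Every Equilibrium}

In this section, we bound how much $B$ can spend in a battle and derive a lower bound on $A$'s payoff.

\subsection{A Bound on the Stronger Player's Shortfall}

\begin{definition}\normalfont
Fix an equilibrium. For $0\le d\le N_A+N_B$, the \emph{shortfall} $W_d$ is the supremum of $1-V_A(h)/v_A$ over all histories $h$, terminal or not, at which $A$'s distance from victory is at most $d$.
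\end{definition}

The shortfall is nondecreasing in $d$, lies in $[0,1]$, and satisfies $W_0=0$. At distance $d$, player $A$ wins the contest with probability at least $1-W_d$. So $B$ expects at most $v_BW_d$ in prize money, and no threat can make her spend more than that on average. Player $A$ is free to outspend this amount by any factor $x$.

\begin{lemma}[Shortfall Inequality]\label{lem:short}
In every equilibrium, for $1\le d<N_A+N_B$ and all $x\ge0$,
\begin{equation}\label{eq:short}
(1-\lambda x)\,W_d\le\gamma(x)\,W_{d-1}+[1-\gamma(x)]\,W_{d+1}.
\end{equation}
\end{lemma}

\subsection{The Critical Prize Ratio}

For fixed $x$, inequality \eqref{eq:short} is linear, and it sets two forces against each other. A larger $x$ tilts the battles toward $A$, which makes her shortfall shrink as she advances. It also costs her a fraction $\lambda x$ of that shortfall in every battle. The first force wins when $2\sqrt{\gamma(x)[1-\gamma(x)]}\le1-\lambda x$, and some $x>1$ satisfies this exactly when $\lambda\le\lambda_c$.

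The expression in \eqref{eq:crit} is zero at $x=1$, lies in $(0,1)$ for $x>1$, and vanishes at infinity. It therefore has a maximizer $x^*>1$, and $\lambda_c\in(0,1)$. Let
\[
\rho:=\sqrt{[1-\gamma(x^*)]/\gamma(x^*)}<1.
\]

\begin{theorem}[Discouragement in Every Equilibrium]\label{thm:disc}
Suppose that $\lambda\le\lambda_c$. For all $N_A$ and $N_B$, every equilibrium satisfies
\[
V_A^0\ge(1-\rho^{N_B})\,v_A.
\]
Consequently, $A$ wins with probability at least $1-\rho^{N_B}$, and expected total effort is at most $\rho^{N_B}v_A$.
\end{theorem}

The bound does not involve $N_A$, so it holds however far the stronger player has to travel. For the lottery, the first-order condition in \eqref{eq:crit} gives $x^*=\xi^2$, where $\xi\approx2.2056$ is the real root of $\xi^3=2\xi^2+1$. Then
\[
\lambda_c=(\xi-1)/\xi^4\approx0.0509,\qquad \rho=1/\xi\approx0.453.
\]

\section{A Necessary-and-Sufficient Condition for Discouragement}

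We now show that the condition of Theorem~\ref{thm:disc} cannot be weakened. We then apply the argument to measure how much a lead is worth.

\subsection{A Folk Theorem}

\begin{theorem}[Folk Theorem for the Tug-of-War]\label{thm:folk}
Suppose that $\lambda>\lambda_c$. For every $\epsilon\in(0,1/3)$ there is $N^\dagger$ such that the following holds for all $N_A,N_B\ge N^\dagger$. If $m\ge\epsilon$, $n\ge\epsilon$ and $m+n\le1-\epsilon$, then some pure-strategy equilibrium has payoffs $(mv_A,nv_B)$ and ends almost surely.
\end{theorem}

Together, Theorems~\ref{thm:disc} and~\ref{thm:folk} determine the limit of the equilibrium set. As $N_A,N_B\to\infty$, the set of equilibrium vectors $(V_A^0/v_A,V_B^0/v_B)$ converges in the Hausdorff metric to
\[
\{(1,0)\}\quad\text{if }\lambda\le\lambda_c,\qquad\qquad \mathcal T\quad\text{if }\lambda>\lambda_c.
\]
In particular, the folk theorem always applies when prizes are equal. Expected total effort can then be almost any number between zero and the prize.

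The equilibria have three kinds of phases. In a \emph{ladder}, one player is the favorite and play is Markov. A \emph{hub} is a single battle at lead zero whose winner enters her own ladder as an overwhelming favorite. By varying the two efforts at the hub, we can deliver any payoff well inside the triangle. In a \emph{penalty phase}, a player who has deviated while ahead stands idle. Her opponent makes one deterrent effort and then brings the contest back to a hub, where she is repaid.

The difficulty lies in this repayment. A deviator close to victory must be promised a large payoff, which leaves little for her opponent and so limits the deterrent effort. When $\lambda>\lambda_c$, the promises and the efforts can be made consistent at all distances at once. A lead can then be reversed, because the laggard's willingness to fight no longer depends on her position alone.

\subsection{Application: How Secure Is a Lead?}

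The penalty phases described above are asymptotically the harshest possible. For $\mu>0$ and $t\in[0,1]$, define
\begin{equation}\label{eq:Z}
Z_\mu(t):=\max_{0\le x\le1/\mu}\ \frac{1-\mu x-\gamma(x)\,t}{1-\gamma(x)}\ \ge1.
\end{equation}
Let $z_1:=Z_\lambda(0)$ and $z_{d+1}:=Z_\lambda(1/z_d)$, and set $w_d^*:=\prod_{j\ge d}z_j^{-1}$.

\begin{theorem}[Worst Equilibrium Payoff]\label{thm:worst}
Suppose that $\lambda>\lambda_c$ and fix $N_A=d$. As $N_B\to\infty$, the infimum of $V_A^0/v_A$ over all equilibria converges to $1-w_d^*$. Moreover, $w_d^*>0$ for every $d$, and $w_d^*\to1$ as $d\to\infty$.
\end{theorem}

For the lottery, \eqref{eq:Z} becomes $Z_\lambda(t)=1+(\max\{1-\lambda-t,0\})^2/(4\lambda)$. Table~\ref{tab} reports the resulting limits, and its last row comes from Theorem~\ref{thm:disc}. A player whose prize is ten times her rival's, and who is five net wins from victory, can be held to almost nothing. The rival's great distance from victory is no obstacle to this.

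\begin{table}[ht]
\centering
\begin{tabular}{lccccc}
\toprule
& $d=1$ & $d=2$ & $d=3$ & $d=4$ & $d=5$\\
\midrule
$\lambda=1$ & 0 & 0 & 0 & 0 & 0\\
$\lambda=1/2$ & 0.111 & 0 & 0 & 0 & 0\\
$\lambda=1/10$ & 0.866 & 0.594 & 0.264 & 0.042 & 0\\
$\lambda\le\lambda_c$ & 1 & 1 & 1 & 1 & 1\\
\bottomrule
\end{tabular}
\caption{Limit of $A$'s Worst Payoff, as a Share of Her Prize, with Lottery Battles.}\label{tab}
\end{table}

\section{Extension: The Tug-of-War on the Integers}

We now remove the finish lines. Battles go on forever, and player $\ell$ receives $v_\ell$ if her lead tends to $+\infty$. Her opponent then receives nothing. If neither lead does so, each player receives some fixed amount, whose value will not matter. We also allow extra noise: For a given $\kappa\in(0,1]$, each battle is decided by $\gamma$ with probability $\kappa$ and by a fair coin otherwise.

With the lottery and $\kappa=1$, this is the Trail of Lost Pennies of \citet{H22}. With Tullock battles and general $\kappa$, it is the family studied by \citet{H25}. In the first case, stationary equilibria exist if and only if $\lambda\ge\lambda_H$, for a constant $\lambda_H\le0.999904$; Hammond's numerical evidence indicates that $\lambda_H\ge0.9999$.

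\begin{theorem}[Existence on the Integers for All Prizes]\label{thm:line}
Fix $\kappa\in(0,1]$, $v_A,v_B>0$ and $\epsilon>0$. The game on the integers has pure-strategy equilibria with payoffs within $\epsilon$ of each of $(v_A,0)$, $(0,v_B)$ and $(0,0)$. In these equilibria, efforts depend only on the outcomes of past battles, and almost surely one of the players wins.
\end{theorem}

Play alternates between two phases. In the first, the players try to put together a long run of consecutive wins, and a single loss hands the run to the opponent. A player who completes a run enters a ladder, where a loss costs her only one step. If she slips off the bottom of the ladder, the first phase resumes from wherever the contest then stands.

The decisive battles therefore have no fixed location. This freedom lets the first phase absorb any difference in prizes. On a finite board with $\lambda\le\lambda_c$, no such equilibrium can favor $B$ when $N_B$ is large, because the argument of Theorem~\ref{thm:disc} starts from $A$'s finish line.

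\section{Conclusion}

This paper determines when the discouragement effect is a property of the tug-of-war itself and when it depends on the choice of Markov equilibrium. The two cases are separated by an explicit prize ratio. On one side, all equilibria of a long contest agree that the stronger player wins cheaply. On the other, subgame perfection places almost no restriction on payoffs. On the integers, path dependence restores existence for all prizes.

Three questions are not settled here. Theorem~\ref{thm:folk} uses the observability of efforts, and we have not found the threshold for finite contests in which only outcomes are observed. The strategies of Theorem~\ref{thm:line} use the order of past outcomes, and we do not know whether strategies that depend only on the position and the date would suffice. Finally, Assumption~\ref{as} excludes all-pay battles and Tullock exponents above one.

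\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\section{Single-battle Properties}

This appendix allows any $\kappa\in(0,1]$. The finite contest is the case $\kappa=1$. Let
\[
f(\theta):=\frac{1-\kappa}{2}+\kappa\,\phi(\theta),\qquad \bar f:=\frac{1+\kappa}{2}.
\]

\subsection{Proof of Lemma~\ref{lem:single} with Noise}

\begin{proof}
Let $\theta=\Delta/\Delta'$. Differentiating $\gamma(x)+\gamma(1/x)=1$ gives $\theta\gamma'(\theta)=\gamma'(1/\theta)/\theta$. Hence the efforts $\kappa\Delta\theta\gamma'(\theta)$ and $\kappa\Delta'\theta\gamma'(\theta)$ satisfy both first-order conditions. Each player's objective is concave in her own effort, so these efforts form an equilibrium. Substitution shows that the gains over losing are $f(\theta)\Delta$ and $f(1/\theta)\Delta'$.
\end{proof}

\subsection{Inverting a Battle}

The number $\phi(\theta)$ is the intercept of the tangent to $\gamma$ at $\theta$. By strict concavity, it is positive and strictly increasing, and it lies below $\gamma(\theta)$. Also $\theta\gamma'(\theta)=\gamma'(1/\theta)/\theta\le\gamma(1/\theta)$, which vanishes as $\theta\to\infty$. Thus $f$ increases from $1-\bar f$ to $\bar f$, and
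\[
f(\theta)+f(1/\theta)=1-2\kappa\theta\gamma'(\theta)<1.
\]
Following \citet{DFLW}, who treat $\kappa=1$, define
\[
\psi(\theta):=\frac{\theta f(\theta)}{1-f(1/\theta)}=\frac{f(\theta)}{\frac{1-\kappa}{2\theta}+\kappa\left[\frac{\gamma(\theta)}{\theta}+\gamma'(\theta)\right]}.
\]
In the last fraction the numerator increases and the denominator decreases. Moreover $\theta f(\theta)\le\psi(\theta)<\theta$. So $\psi$ is an increasing homeomorphism of $(0,\infty)$.

A \emph{pair} is an element $E=(E_1,E_2)$ of $(0,\infty)^2$. Write $R(E):=E_1/E_2$ and $\overline E:=(E_1,-E_2)$. Inequalities between pairs are coordinatewise. Define
\[
U(E):=\left(\frac{E_1}{f(\theta)},\ \frac{E_2}{1-f(1/\theta)}\right),\qquad\text{where }\theta=\psi^{-1}(R(E)).
\]
The map $U$ is a homeomorphism of $(0,\infty)^2$ and is homogeneous of degree one. It strictly increases both coordinates, and $R(U(E))=\theta$.

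Now list payoffs with one player first, and consider a battle whose continuation payoffs are $P$ if she loses and $P+\overline{U(E)}$ if she wins. The winning values are the two coordinates of $U(E)$. By Lemma~\ref{lem:single},
\begin{equation}\label{eq:battle}
\text{this battle has a Nash equilibrium with payoffs }P+\overline E.
\end{equation}

\subsection{Ladders}

A \emph{ladder} is a sequence of pairs with $E^{j+1}=U(E^j)-E^j$ for $j\ge1$. Given any $P^0$, put $P^j:=P^0+\overline{E^1}+\dots+\overline{E^j}$. By \eqref{eq:battle}, $P^j$ is an equilibrium payoff of the battle with continuation payoffs $P^{j-1}$ and $P^{j+1}$.

\begin{lemma}\label{lem:ladder}
\begin{enumerate}
\item[(i)] Along any ladder, $R(E^j)$ is increasing.
\item[(ii)] For each $\eta\in\left(\frac{1-\kappa}{1+\kappa},1\right)$ there is $\Theta$ such that $R(E^1)\ge\Theta$ implies $E^{j+1}\le\eta E^j$ for all $j$.
\item[(iii)] For every $n\ge1$ and every pair $T$, some ladder has $E^1+\dots+E^n=T$. If $\eta\le1/2$ in (ii) and $R(T)\ge2\Theta$, it can be chosen with $R(E^1)\ge\Theta$.
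\end{enumerate}
\end{lemma}

\begin{proof}
With $\theta=\psi^{-1}(R(E^j))>R(E^j)$, we have
\[
E^{j+1}=\left(\frac{1-f(\theta)}{f(\theta)}E^j_1,\ \frac{f(1/\theta)}{1-f(1/\theta)}E^j_2\right),\qquad R(E^{j+1})=\frac1{\psi(1/\theta)}>\theta.
\]
This proves (i). Both multipliers tend to $(1-\kappa)/(1+\kappa)$ as $\theta\to\infty$, which together with (i) proves (ii).

For (iii), homogeneity reduces the problem to matching the ratio $R(T)$. The ratio of the sum is continuous in $R(E^1)$ and lies between $R(E^1)$ and $R(E^n)$. By the display, $R(E^n)\to0$ as $R(E^1)\to0$. So the ratio of the sum takes every positive value. For the last claim, this ratio is at most $\Theta/(1-\eta)\le R(T)$ when $R(E^1)=\Theta$, and at least $R(T)$ when $R(E^1)=R(T)$. The intermediate value theorem completes the proof.
\end{proof}

\section{Proofs for Main Results}

\subsection{Verification and Existence}\label{app:verify}

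We describe pure strategies in the finite contest by finite automata. Each state specifies a lead, a pair of efforts, and a nonnegative \emph{value} for each player. The next state depends on the efforts and on the outcome. At the two finish lines, the values are the terminal payoffs.

\begin{lemma}\label{lem:verify}
Suppose that the following hold at every state.
\begin{enumerate}
\item[(a)] Under the prescribed efforts, each player's value equals her expected next value minus her effort.
\item[(b)] No player can raise her expected next value minus her effort by changing her effort.
\item[(c)] Prescribed play from that state ends almost surely.
\end{enumerate}
Then the automaton, started at any state, is an equilibrium whose payoffs are the values of that state.
\end{lemma}

\begin{proof}
Let $\ell$ use any strategy with finite expected total effort, since other strategies yield $-\infty$. By (a) and (b), her current value minus her past effort is a supermartingale. Values are nonnegative, so $v_\ell\Pr(\ell\text{ has won by date }t)$ minus her expected effort up to $t$ is at most her initial value. Letting $t\to\infty$ bounds her payoff by that value. Under the prescribed strategy the process is a martingale, and (c) gives equality.
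\end{proof}

Apply Lemma~\ref{lem:ladder}(iii) with $n=N_A+N_B$ and $T=(v_A,v_B)$, and take $P^0=(0,v_B)$. The vectors $P^j$ satisfy (a)--(c), so a Markov equilibrium always exists.

\subsection{Proof of Lemma~\ref{lem:short}}

\begin{proof}
The inequality is immediate if $x=0$ or $W_d=0$, so suppose both are positive. Take a nonterminal history $h$ at which $A$'s distance is at most $d$. Let $\pi$ be the probability that $A$ wins the contest from $h$, and let $e_B$ be $B$'s possibly random effort at $h$. Then
\[
V_A(h)\le\pi v_A,\qquad 0\le V_B(h)\le(1-\pi)v_B-\E e_B.
\]
Hence $\E e_B\le v_B[1-V_A(h)/v_A]\le v_BW_d$.

Let $A$ exert $e_A=xv_BW_d$ at $h$ and follow her equilibrium strategy afterward. By Jensen's inequality, she loses the battle with probability
\[
q=\E\,\gamma(e_B/e_A)\le\gamma(1/x)=1-\gamma(x).
\]
Whatever the realized efforts, her continuation payoff is at least $v_A(1-W_{d-1})$ after a win and at least $v_A(1-W_{d+1})$ after a loss. The deviation is not profitable, so
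\[
1-\frac{V_A(h)}{v_A}\le\lambda xW_d+(1-q)W_{d-1}+qW_{d+1}\le\lambda xW_d+\gamma(x)W_{d-1}+[1-\gamma(x)]W_{d+1}.
\]
The last step uses $W_{d-1}\le W_{d+1}$. The bound also holds when $A$ has already won. Taking the supremum over $h$ gives \eqref{eq:short}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:disc}}

\begin{proof}
Let $p=\gamma(x^*)$ and $M=N_A+N_B$. Since $\lambda\le\lambda_c$, we have $1-\lambda x^*\ge2\sqrt{p(1-p)}$. Lemma~\ref{lem:short} then gives
\[
2\sqrt{p(1-p)}\,W_d\le pW_{d-1}+(1-p)W_{d+1}.
\]
In terms of $g_d:=\rho^dW_d$, this reads $2g_d\le g_{d-1}+g_{d+1}$. So $g$ is convex on $\{0,\dots,M\}$, with $g_0=0$ and $g_M\le\rho^M$. It follows that $g_{N_A}\le\rho^M$, that is, $W_{N_A}\le\rho^{N_B}$.

Finally, $A$ wins with probability at least $V_A^0/v_A$. Expected total effort is the expected prize paid minus $V_A^0+V_B^0$, which is at most $v_A-V_A^0$.
\end{proof}

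\subsection{Penalty Schedules}

The next lemma builds a bounded solution of \eqref{eq:short} with some room to spare. This is where the hypothesis $\lambda>\lambda_c$ enters.

\begin{lemma}\label{lem:sched}
Suppose that $\lambda>\lambda_c$. Then $w_d^*>0$ for all $d$, and $w_d^*\to1$. Moreover, for any $d_0\ge1$ and $\delta>0$, there are $\mu\in(\lambda_c,\lambda)$ and a sequence $0=w_0<w_1<\cdots$ with limit $1$ such that
\begin{enumerate}
\item[(i)] $w_d\le\mu xw_d+\gamma(x)w_{d-1}+[1-\gamma(x)]w_{d+1}$ for all $d\ge1$ and $x\ge0$;
\item[(ii)] $1-w_{d+1}=(1-w_d)/2$ for all large $d$;
\item[(iii)] $w_{d_0}\ge w^*_{d_0}-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $Z_\mu(t)$ is continuous in $(\mu,t)$ and nonincreasing in $t$. For $z\ge0$, we have $z\ge Z_\mu(t)$ if and only if
\begin{equation}\label{eq:Ziff}
\mu x+\gamma(x)t+[1-\gamma(x)]z\ge1\quad\text{for all }x\ge0.
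\end{equation}
The inequality in \eqref{eq:Ziff} can also be written as $\gamma(x)(1-t)\le\mu x+[1-\gamma(x)](z-1)$. Define $x_0$ by $\gamma(x_0)=1/3$, and let $\tau:=\min\{1/2,\lambda_cx_0\}$.

\medskip\noindent\textbf{Step 1 (large $t$).} We claim that
\begin{equation}\label{eq:near}
Z_\mu(t)\le1+\frac{1-t}{2}\qquad\text{if }\mu\ge\lambda_c\text{ and }1-\tau\le t\le1.
\end{equation}
Take $z=1+(1-t)/2$. For $x\le x_0$, \eqref{eq:Ziff} holds because $\gamma(x)\le[1-\gamma(x)]/2$. For $x\ge x_0$, it holds because $\mu x\ge\tau\ge1-t$.

\medskip\noindent\textbf{Step 2 (small $t$).} Let $c_0:=\min\{\tau^2,2(\lambda-\lambda_c)\}$. We claim that
\begin{equation}\label{eq:far}
Z_\lambda(t)\le1/t-c_0\qquad\text{if }0<t\le1-\tau.
\end{equation}
Take $z=1/t-c_0$. Since $(1-t)^2/t\ge\tau^2$, we have $z-1\ge1-t$. This gives \eqref{eq:Ziff} for $x\le1$, where $\gamma(x)\le1/2$. For $x\ge1$, the inequality of arithmetic and geometric means and \eqref{eq:crit} give
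\[
\lambda x+\gamma(x)t+[1-\gamma(x)]z\ge\lambda x+2\sqrt{\gamma(x)[1-\gamma(x)]}-\frac{c_0}2\ge1+(\lambda-\lambda_c)x-\frac{c_0}2\ge1.
\]

\medskip\noindent\textbf{Step 3 (convergence).} By \eqref{eq:far}, $z_{d+1}\le z_d-c_0$ as long as $1/z_d\le1-\tau$. This can happen only finitely many times in a row. From then on, \eqref{eq:near} gives $0\le z_{d+1}-1\le(z_d-1)/2$. So $\prod_jz_j$ converges, which proves the claims about $w_d^*$.

\medskip\noindent\textbf{Step 4 (the schedule).} Let $\delta':=\min\{\delta/2,\tau\}$, and choose $n\ge d_0$ with $z_n<1+\delta'$. For $\mu<\lambda$, define
\[
\zeta_1:=Z_\mu(0)+\lambda-\mu,\qquad \zeta_{d+1}:=Z_\mu(1/\zeta_d)+\lambda-\mu.
\]
Each $\zeta_d$ exceeds $1$ and tends to $z_d$ as $\mu\uparrow\lambda$. Fix $\mu\in(\lambda_c,\lambda)$ so close to $\lambda$ that $\zeta_n<1+\delta'$ and $\prod_{j=d_0}^n\zeta_j^{-1}\ge w^*_{d_0}-\delta'$. Set $w_0=0$, $w_1=1$, and
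\[
w_{d+1}=\zeta_dw_d\quad(1\le d\le n),\qquad w_{d+1}=w_d+\frac{w_d-w_{d-1}}2\quad(d>n).
\]
By \eqref{eq:Ziff}, condition (i) says that $w_{d+1}/w_d\ge Z_\mu(w_{d-1}/w_d)$. For $d\le n$ this holds by construction. For $d>n$ it follows from \eqref{eq:near}, because $1-w_{d-1}/w_d\le1-1/\zeta_n<\tau$.

The sequence increases to the limit $2w_{n+1}-w_n\le(1+\delta')w_{n+1}$. Dividing by this limit preserves (i) and yields (ii). It also yields $w_{d_0}\ge(w^*_{d_0}-\delta')/(1+\delta')\ge w^*_{d_0}-\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:folk}}

\begin{proof}
We build an automaton that satisfies Lemma~\ref{lem:verify}.

\medskip\noindent\textbf{Step 1 (constants).} Take any $\mu$ and $(w_d)$ from Lemma~\ref{lem:sched}, and set
\[
\nu:=\frac{\mu+\lambda}2,\qquad c:=\frac{(\nu-\mu)v_Bw_1}2,\qquad \eta:=\frac12\min\left\{\epsilon,\ \Big(1-\frac\nu\lambda\Big)w_1\right\}.
\]
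Let $\Theta$ correspond to $\eta$ in Lemma~\ref{lem:ladder}, and put $y_\ell:=v_\ell(1-w_{N_\ell-1})$. Choose $N^\dagger\ge2$ so large that, whenever $N_\ell\ge N^\dagger$,
\begin{equation}\label{eq:y}
y_\ell\le\min\left\{c,\ \epsilon v_B,\ \frac{v_B}{4\Theta}\right\}\qquad\text{and}\qquad v_\ell(1-w_{N_\ell})=\frac{y_\ell}2.
\end{equation}
Call a payoff vector $P$ \emph{admissible} if $P_A\ge y_A$, $P_B\ge y_B$, and $P_A/v_A+P_B/v_B<1-\eta$. The vector $(mv_A,nv_B)$ of the theorem is admissible.

For $1\le s<N_\ell$ and $d=N_\ell-s$, let $P^{\ell,s}$ give $v_\ell(1-w_d)$ to $\ell$ and $\nu v_\ell w_d$ to $-\ell$. These amounts are at least $y_\ell$ and $2c\ge y_{-\ell}$, respectively. Since $v_\ell/v_{-\ell}\le1/\lambda$, the normalized sum is at most $1-(1-\nu/\lambda)w_1<1-\eta$. So $P^{\ell,s}$ is admissible too. For each of these finitely many vectors $P$, the automaton has a hub state $H(P)$ with lead zero and values $P$. Its efforts are chosen in Step 4.

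\medskip\noindent\textbf{Step 2 (penalty states).} For $1\le j\le s<N_\ell$, there is a state $\Pi_\ell(s,j)$ in which $\ell$'s lead is $j$. Again let $d=N_\ell-s$. Player $\ell$ exerts no effort. Her opponent exerts $\mu v_\ell w_d$ if $j=s$ and $c/N_\ell$ if $j<s$, and so wins the battle. Play moves to $\Pi_\ell(s,j-1)$ if $j>1$, and to $H(P^{\ell,s})$ if $j=1$.

We define the values by condition (a). Player $\ell$'s value is $v_\ell(1-w_d)$. Her opponent's value is at least $(\nu-\mu)v_\ell w_d-c\ge c$.

\medskip\noindent\textbf{Step 3 (ladder states).} For $0\le s<N_\ell$, there is a state $L_\ell(s)$ in which $\ell$'s lead is $s$. If $\ell$ wins the battle, play moves to $L_\ell(s+1)$ or to her finish line. If she loses, play moves to $L_\ell(s-1)$ when $s\ge1$, and to $\Pi_{-\ell}(1,1)$ when $s=0$. These transitions ignore the efforts.

List payoffs with $\ell$ first. The values of $\Pi_{-\ell}(1,1)$ are $P^0=(u,y_{-\ell})$, where
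\[
0<u=(\nu-\mu)v_{-\ell}\,w_{N_{-\ell}-1}\le(\nu-\mu)v_\ell/\lambda<v_\ell/2.
\]
By \eqref{eq:y}, the pair $T=(v_\ell-u,\,y_{-\ell})$ has $R(T)\ge2\Theta$. Lemma~\ref{lem:ladder} provides a ladder with $E^1+\dots+E^{N_\ell+1}=T$ and $E^{j+1}\le\eta E^j$.

Give $L_\ell(s)$ the values $P^{s+1}$ of this ladder, and prescribe the Nash efforts of \eqref{eq:battle}. Because $P^{N_\ell+1}=(v_\ell,0)$, conditions (a) and (b) hold at every ladder state. The tail sums of the $E^j$ shrink by a factor of at least $\eta$ at each step. Hence, at every $L_\ell(s)$,
\begin{equation}\label{eq:fav}
\ell\text{'s value is at least }(1-\eta)v_\ell,\qquad -\ell\text{'s value lies in }(0,\,y_{-\ell}/2].
\end{equation}

\medskip\noindent\textbf{Step 4 (hub states).} At $H(P)$, the winner $\ell$ of the battle moves to $L_\ell(1)$. Let $Q^\ell$ be the vector of values of that state. For $p\in[0,1]$, define
\[
(e_A(p),e_B(p)):=pQ^A+(1-p)Q^B-P.
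\]
By \eqref{eq:fav} and admissibility, the affine functions $e_A$ and $e_B$ satisfy $e_A(0)<0$ and $e_B(1)<0$. Both are positive on the nonempty interval
\[
\frac{P_A}{(1-\eta)v_A}<p<1-\frac{P_B}{(1-\eta)v_B}.
\]
Their respective zeros therefore satisfy $0<p_A<p_B<1$. As $p$ goes from $p_A$ to $p_B$, the continuous function $\gamma(e_A(p)/e_B(p))-p$ goes from $-p_A$ to $1-p_B$. It vanishes at some $p$ in between. We prescribe the efforts $e_A(p)$ and $e_B(p)$, so that (a) holds at $H(P)$.

\medskip\noindent\textbf{Step 5 (deviations).} Suppose that $\ell$ departs from her prescribed effort at a hub or penalty state, and that her lead after the battle is $s$. Unless the contest has ended, play moves to $\Pi_\ell(s,s)$ if $s\ge1$, and to $L_{-\ell}(-s)$ if $s\le0$. If both players depart, we treat $A$ as the deviator.

Let $F_\ell(s)$ be the deviator's resulting value, finish lines included. It is increasing in $s$, and $F_\ell(s)=v_\ell(1-w_{N_\ell-s})$ for $s\ge1$. By \eqref{eq:y} and \eqref{eq:fav},
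\begin{equation}\label{eq:F}
F_\ell(1)=y_\ell,\qquad F_\ell(0)\le v_\ell(1-w_{N_\ell}).
\end{equation}
We check (b) in four cases.
\begin{itemize}
\item At $H(P)$, a deviator $\ell$ obtains at most $F_\ell(1)=y_\ell\le P_\ell$.
\item At $\Pi_\ell(s,j)$, a deviation by $-\ell$ leaves her with a lead of at most zero. She obtains at most $y_{-\ell}\le c$, which is at most her value.
\item At $\Pi_\ell(s,j)$ with $j<s$, a deviation by $\ell$ yields at most $F_\ell(j+1)\le F_\ell(s)$, which is her value.
\item At $\Pi_\ell(s,s)$, suppose that $\ell$ exerts $x\mu v_\ell w_d$ with $x>0$, where $d=N_\ell-s$. We have $F_\ell(s-1)\le v_\ell(1-w_{d+1})$, using \eqref{eq:F} when $s=1$. So she obtains at most
\[
v_\ell\big\{1-\gamma(x)w_{d-1}-[1-\gamma(x)]w_{d+1}-\mu xw_d\big\}.
\]
By Lemma~\ref{lem:sched}(i), this is at most her value $v_\ell(1-w_d)$.
\end{itemize}

\medskip\noindent\textbf{Step 6 (termination).} Prescribed play leads from every hub or penalty state to a ladder state in finitely many battles. From any ladder state, the favorite wins all remaining battles with positive probability. The automaton is finite, so (c) holds. By Lemma~\ref{lem:verify}, starting at $H((mv_A,nv_B))$ gives the required equilibrium.
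\end{proof}

\subsection{Proof of Theorem~\ref{thm:worst}}

\begin{proof}
The claims about $w_d^*$ are part of Lemma~\ref{lem:sched}. Let $M=d+N_B$.

\medskip\noindent\textbf{Lower bound.} Fix an equilibrium. We show by induction that $W_{j+1}\ge z_jW_j$ for $1\le j<M$. This is clear if $W_j=0$. Otherwise let $t=W_{j-1}/W_j$. Lemma~\ref{lem:short} and \eqref{eq:Ziff} give $W_{j+1}/W_j\ge Z_\lambda(t)$. If $j=1$, then $t=0$. If $j>1$, then $t\le1/z_{j-1}$ by the induction hypothesis. In both cases $Z_\lambda(t)\ge z_j$. Since $W_M\le1$,
\[
\frac{V_A^0}{v_A}\ge1-W_d\ge1-\prod_{j=d}^{M-1}z_j^{-1},
\]
and the right side tends to $1-w_d^*$.

\medskip\noindent\textbf{Upper bound.} Fix $\delta>0$ and take a schedule from Lemma~\ref{lem:sched} with $w_d\ge w_d^*-\delta$. Let $N^\dagger$ be as in the proof of Theorem~\ref{thm:folk} for this schedule and $\epsilon=1/4$. Set $N_A'=\max\{N^\dagger,d+1\}$ and $N_B'=M-N_A'$. For large $N_B$ we have $N_B'\ge N^\dagger$, so the automaton of that proof exists for $(N_A',N_B')$.

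At its state $\Pi_A(s,s)$ with $s=N_A'-d$, the players' distances from victory are $d$ and $N_B$. Starting there gives an equilibrium of our contest in which $V_A^0/v_A=1-w_d\le1-w_d^*+\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:line}}

\begin{proof}
Fix $\eta\in\left(\frac{1-\kappa}{1+\kappa},1\right)$ and the corresponding $\Theta$ from Lemma~\ref{lem:ladder}. We first build an automaton from two parameters, an integer $K\ge1$ and a pair $D$. We then choose the parameters to match the prizes.

\medskip\noindent\textbf{Step 1 (a run followed by a ladder).} Suppose that $R(U^K(D))\ge\Theta$, and let $(E^j)$ be the ladder with $E^1=U^K(D)$. Define
\[
S^j(D):=U^{j-1}(D)\quad(1\le j\le K+1),\qquad S^{K+i}(D):=E^1+\dots+E^i\quad(i\ge1).
\]
The two definitions agree at $j=K+1$. The pairs $S^j(D)$ increase strictly to a limit $T(D)$. By Lemma~\ref{lem:ladder},
\begin{equation}\label{eq:T}
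U^K(D)\le T(D)\le\frac{U^K(D)}{1-\eta},\qquad R(T(D))\ge R(U^K(D)).
\end{equation}
The convergence is locally uniform, so $T$ is continuous and homogeneous of degree one. By construction,
\begin{equation}\label{eq:S}
S^{j+1}=U(S^j)\quad(j\le K+1),\qquad S^{j+1}-S^{j-1}=U(S^j-S^{j-1})\quad(j>K+1).
\end{equation}

\medskip\noindent\textbf{Step 2 (the automaton).} Let $D^A=D$ and $D^B=(D_2,D_1)$, and suppose that both satisfy the hypothesis of Step 1. The states are $(\ell,j)$ with $\ell\in\{A,B\}$ and $j\ge1$. They are not tied to any particular lead. If $\ell$ wins the battle at $(\ell,j)$, the next state is $(\ell,j+1)$. If she loses, it is $(-\ell,1)$ when $j\le K+1$, and $(\ell,j-1)$ otherwise. Assign the values
\[
V_\ell(\ell,j):=T_2(D^{-\ell})-D^\ell_1+S_1^j(D^\ell),\qquad V_{-\ell}(\ell,j):=T_2(D^\ell)-S_2^j(D^\ell).
\]
Note that $D_1^\ell=D_2^{-\ell}$. So, with $\ell$ listed first, the values at $(\ell,j)$ equal those at $(-\ell,1)$ plus $\overline{S^j(D^\ell)}$. By \eqref{eq:battle} and \eqref{eq:S}, the values at each state are Nash payoffs of the battle whose continuation payoffs are the values at its two successors. We prescribe the corresponding efforts.

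Each player's value at a state lies strictly between her values at the two successors. All values are positive and bounded. As $j\to\infty$, $V_{-\ell}(\ell,j)\to0$ and
\[
V_\ell(\ell,j)\to\widehat v_\ell(D):=T_1(D^\ell)+T_2(D^{-\ell})-D_1^\ell.
\]
Since $0<D_1^\ell\le T_2(D^{-\ell})$,
\begin{equation}\label{eq:vhat}
T_1(D^\ell)\le\widehat v_\ell(D)\le T_1(D^\ell)+T_2(D^{-\ell}).
\end{equation}

\medskip\noindent\textbf{Step 3 (matching the prizes).} For $j\in\mathbb Z$, write $(a_j,b_j):=U^j(1,1)$ and $\theta_j:=a_j/b_j$, so that $\theta_{j-1}=\psi(\theta_j)$. The function $\psi$ is continuous and lies below the identity. Hence $\theta_j\to\infty$ as $j\to\infty$, and $\theta_j\to0$ as $j\to-\infty$. It follows that
\[
\frac{a_j}{a_{j-1}}=\frac1{f(\theta_j)}\to\frac1{\bar f}\quad(j\to\infty),\qquad \frac{b_{j-1}}{b_j}=1-f(1/\theta_j)\to1-\bar f\quad(j\to-\infty).
\]
Since $1-\bar f<\bar f$, we can fix $k\ge1$ with
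\begin{equation}\label{eq:k}
\frac{b_{-k}}{(1-\eta)\bar f^{\,k}}<\min\left\{\frac{v_B}{v_A},\frac{v_A}{v_B}\right\}.
\end{equation}
Let $I$ be the segment from $D^*=(a_{-k},b_{-k})$ to its mirror image $D^{**}=(b_{-k},a_{-k})$. Every $D\in I$ has $R(D)\ge\theta_{-k}$, so $R(U^K(D))\ge\theta_{K-k}$. For large $K$ this exceeds $\Theta$, and Step 2 applies on all of $I$.

By \eqref{eq:T} and \eqref{eq:vhat}, $\widehat v_A(D^*)\ge a_{K-k}$. Next, $R(D^{**})\ge1=\theta_0$, and both $f$ and $\psi^{-1}$ are increasing. So the first coordinate of $U^K(D^{**})$ is at most $b_{-k}\prod_{i=1}^K1/f(\theta_i)=b_{-k}a_K$. Using \eqref{eq:T} and \eqref{eq:vhat} again,
\[
\frac{\widehat v_B(D^*)}{\widehat v_A(D^*)}\le\frac{b_{-k}a_K+b_{K-k}}{(1-\eta)\,a_{K-k}}\ \longrightarrow\ \frac{b_{-k}}{(1-\eta)\bar f^{\,k}}\qquad(K\to\infty).
\]
By \eqref{eq:k}, for large $K$ the ratio $\widehat v_B/\widehat v_A$ is below both $v_B/v_A$ and $v_A/v_B$ at $D^*$. At $D^{**}$ it takes the reciprocal value, which exceeds $v_B/v_A$. So it equals $v_B/v_A$ at some $D\in I$. Rescaling this $D$, we obtain $\widehat v_A(D)=v_A$ and $\widehat v_B(D)=v_B$.

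\medskip\noindent\textbf{Step 4 (verification).} Let the automaton start at any state $\sigma_0$. Let $-\ell$ follow it, and let $\ell$ use any strategy with finite expected total effort. Denote the states visited by $\sigma_t$ and $\ell$'s efforts by $e_t$. By Step 2,
\[
Y_t:=V_\ell(\sigma_t)-\sum_{s<t}e_s
\]
is a supermartingale. It is dominated by an integrable random variable, so it converges almost surely and in mean. Hence $V_\ell(\sigma_t)$ converges almost surely.

Each departure from a given state changes $V_\ell$ by one of two fixed nonzero amounts. So, almost surely, each state is visited only finitely often. Thus there is a player $\ell'$ such that eventually $\sigma_t=(\ell',j_t)$, with $j_t>K+1$ and $j_t\to\infty$. From then on, $j_t$ moves in step with the lead of $\ell'$, so $\ell'$ wins the contest. The limit of $V_\ell(\sigma_t)$ is $v_\ell$ if $\ell'=\ell$ and zero otherwise. Therefore $\lim_tY_t$ is $\ell$'s realized payoff, and its expectation is at most $V_\ell(\sigma_0)$.

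Under the prescribed strategy, $Y_t$ is a martingale. Her expected total effort is then finite, because $V_\ell$ is bounded, and her payoff equals $V_\ell(\sigma_0)$. Strategies with infinite expected effort yield $-\infty$. The automaton is therefore an equilibrium from every state.

\medskip\noindent\textbf{Step 5 (payoffs).} Starting at $(A,j)$ or $(B,j)$ with $j$ large gives payoffs within $\epsilon$ of $(v_A,0)$ or $(0,v_B)$, respectively. Starting at $(A,1)$ gives each player $\ell$ at most $T_2(D^{-\ell})$. By \eqref{eq:T} and \eqref{eq:vhat},
\[
T_2(D^{-\ell})\le\frac{T_1(D^{-\ell})}{\theta_{K-k}}\le\frac{v_{-\ell}}{\theta_{K-k}},
\]
which tends to zero as $K\to\infty$.
\end{proof}

\end{document}
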